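\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\stl}{sl}

\begin{document}

\title{Fox's trapezoidal conjecture for 3-braids and Conway sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Fox's trapezoidal conjecture and the Hirasawa--Murasugi inequality for the closure of every alternating 3-braid. We then show that the two statements, when required for all coherent twistings of a diagram, are preserved by gluing along Conway circles. This reduces them to twistings of diagrams with 3-connected Tait graphs, and we settle the case of wheels for all orientations. The resulting class of links contains the diagrammatic Murasugi sums of length at most two treated by Azarpendar, Juh\'asz, and K\'alm\'an, as well as Murasugi sums of every length.
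\end{abstract}

\maketitle
\tableofcontents

\section{Overview}

All links in this paper are oriented. We study the following two conjectures.

\begin{conj}[Fox \cite{Fox}]\label{fox}
Let $a_0,\dots,a_n$ be the absolute values of the coefficients of the Alexander polynomial of a non-split alternating link $K$. Then, for some $k\le n/2$,
\[
a_0<\dots<a_k=\dots=a_{n-k}>\dots>a_n.
\]
\end{conj}

The number $\stl(K)=n-2k+1$ is the \emph{stable length} of $K$. Write $\sigma(K)$ for the signature.

\begin{conj}[Hirasawa--Murasugi \cite{HM}; Chen \cite{Chen} for links]\label{hm}
In the same setting, $\lfloor \stl(K)/2\rfloor\le\lfloor(|\sigma(K)|+1)/2\rfloor$.
\end{conj}

Azarpendar, Juh\'asz, and K\'alm\'an \cite{AJK} proved both conjectures for diagrammatic Murasugi sums of special alternating links in which every sum has length at most two. Their method does not reach longer sums, a difficulty examined further in \cite{MSV}. The simplest longer sums are the closures of the braids $\sigma_1^{p_1}\sigma_2^{-q_1}\cdots\sigma_1^{p_l}\sigma_2^{-q_l}$, which have length $l$. For these, only the special cases listed in Subsection~\ref{intro} were known.

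We say that a connected alternating diagram is of \emph{wheel type} if every simple 3-connected minor of its Tait graph is a wheel. A \emph{Conway circle} is a simple closed curve that meets a diagram transversely in four points. Closing up the tangles on its two sides gives diagrams that we call \emph{pieces}; see Definition~\ref{pieces}. Our main result is the following.

\begin{theo}\label{main}
Let $D$ be a connected alternating diagram. Suppose that, by repeatedly passing to connected summands or to the pieces along a Conway circle, one can break $D$ into diagrams that are special, of wheel type, or disconnected. Then Conjectures~\ref{fox} and~\ref{hm} hold for $D$. In particular, they hold for:
\begin{enumerate}
\item diagrammatic Murasugi sums of special alternating links with all lengths at most two;
\item non-split closures of alternating 3-braids of any length, and all non-split alternating links of braid index at most three;
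\item alternating diagrams, with any orientation, that are algebraic or are obtained by inserting algebraic tangles into one of Conway's polyhedra $6^*,8^*,10^*,\dots$ (the medial graphs of wheels).
\end{enumerate}
\end{theo}

Part (1) is the result of \cite{AJK}. Parts (2) and (3) are, to our knowledge, new in this generality.

In Subsection~\ref{braids}, we treat 3-braids. We let the exponent of one syllable become negative, and use the braid relation to express the resulting non-alternating braids through shorter alternating ones. The Hirasawa--Murasugi inequality is a necessary part of the induction hypothesis. The main result there is Theorem~\ref{3braid}.

In Subsection~\ref{sums}, we prove the gluing result, Theorem~\ref{glue}. It reduces both conjectures to twistings of diagrams with 3-connected Tait graphs; see Proposition~\ref{reduce}.

In Subsection~\ref{wheels}, we show that a wheel admits only two patterns of crossing signs. One gives 3-braids, and we handle the other with a Seifert matrix.

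In Section~\ref{HMsection}, we deduce Theorem~\ref{main} and bound the change in stable length under smoothing. We do not prove Fox's conjecture for all alternating links, and we do not address its log-concave strengthening.

\section{Fox's trapezoidal conjecture}

\subsection{Introduction}\label{intro}

The table lists the main earlier cases of Conjecture~\ref{fox}.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{6.6cm}|p{7.2cm}|}
\hline
Reference & Class of alternating links\\
\hline
Hartley \cite{Har} & Two-bridge links\\
Murasugi \cite{Mur85} & A family of plumbings of twisted annuli\\
Ozsv\'ath, Szab\'o \cite{OS}; Stoimenow \cite{Sto16} & Knots of genus at most two; at most four\\
Alrefai, Chbili \cite{AC} & 3-braids of length at most three\\
AlSukaiti, Chbili \cite{ASC} & The 3-braids $(\sigma_1\sigma_2^{-1})^l$\\
Hafner, M\'esz\'aros, Vidinas \cite{HMV} & Special alternating links\\
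Azarpendar, Juh\'asz, K\'alm\'an \cite{AJK} & Sums of length at most two; links with one dominant twist region\\
Saurabh \cite{Sau} & Four-strand Turk's head links\\
\hline
\end{tabular}
\end{center}

M\'esz\'aros, Sherman-Bennett, and Vidinas \cite{MSV} gave a complete dimer proof of the length-two theorem. Gao and Yuan \cite{GY} extended the special alternating case to flat vector arrangements, and Boninger \cite{Bon} obtained trapezoidal sequences from a four-variable refinement of the Alexander polynomial. Theorem~\ref{main} does not subsume the results on small genus, dominant twist regions, or four-strand links. The only trapezoidality result that we use is that of \cite{HMV}.

We now fix notation. Diagrams lie on $S^2$ and may be disconnected. An \emph{alternating} diagram comes with a checkerboard coloring in which the $A$-smoothing of each crossing merges the two black corners. The \emph{Tait graph} has the black regions as vertices and the crossings as edges. A crossing is positive exactly when its $A$-smoothing is its oriented smoothing. The diagram is \emph{special} if all crossings have the same sign.

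Let $n_+(D)$ be the number of positive crossings, let $\alpha(D)$ be the number of circles in the all-$A$ smoothing, and let $\nabla_D(\zeta)$ be the Conway polynomial. With $z=a+a^{-1}$, put
\[
s(D)=n_+(D)-\alpha(D)+1,\qquad P(D)=i^{-s(D)}\,\nabla_D(iz).
\]
If $D$ is disconnected, then $P(D)=0$. If $D$ is connected, then $\alpha(D)$ is the number of white regions, and $s(D)=-\sigma(D)$ by Traczyk's formula \cite{Tra}. Moreover, the theorem of Crowell \cite{Cro} and Murasugi \cite{Mur58}, together with $\nabla_D(2i)=i^{-\sigma(D)}\det(D)$, gives
\[
P(D)=a_0a^{-n}+a_1a^{-n+2}+\dots+a_na^{n},\qquad n=\#\text{crossings}-\#\text{Seifert circles}+1,
\]
where the $a_j>0$ are as in Conjecture~\ref{fox}. Mirroring a connected diagram preserves $P$ and negates $s$.

For $m\in\Z$, let $[m]=(a^m-a^{-m})/(a-a^{-1})$. A Laurent polynomial $f$ that is invariant under $a\mapsto a^{-1}$ has a unique expansion $f=\sum_{m\ge1}g_m(f)[m]$. Here $g_m(f)$ is the coefficient of $a^{m-1}$ minus that of $a^{m+1}$. The \emph{indices} of $f$ are the elements of $\supp f=\{m: g_m(f)\ne0\}$. We write $f\succeq f'$ if $g_m(f)\ge g_m(f')$ for all $m$. We say that $f$ \emph{contains} $[m]$ if $g_m(f)\geq1$, and contains it \emph{twice} if $g_m(f)\ge2$.

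An \emph{interval} is a nonempty set of the form $\{\ell,\ell+2,\dots,r\}$. We call $f$ \emph{trapezoidal} if $f\succeq0$ and $\supp f$ is an interval. Conjecture~\ref{fox} says that $P(D)$ is trapezoidal, and the stable length is then its least index. We will often use the Clebsch--Gordan rule
\begin{equation}\label{CG}
[p][q]=[\,|p-q|+1]+[\,|p-q|+3]+\dots+[p+q-1]\qquad(p,q\ge1).
\end{equation}

\begin{lemm}\label{basic}
\leavevmode
\begin{enumerate}
\item A sum of trapezoidal polynomials is trapezoidal if they have an index in common, or if their largest indices form an interval.
\item A product of trapezoidal polynomials is trapezoidal.
\item If $f,f'\succeq0$ contain $[\,|u|+1]$ and $[\,|v|+1]$, respectively, then $ff'$ contains $[\,|u+v|+1]$.
\end{enumerate}
\end{lemm}

\begin{proof}
In either case of (1), the union of the supports is an interval. Part (2) follows from (1) and \eqref{CG}, and part (3) follows from \eqref{CG}.
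\end{proof}

\begin{defi}
An alternating diagram $D$ is \emph{good} if it is disconnected, or if $P(D)$ is trapezoidal and contains $[\,|s(D)|+1]$. A \emph{twisting} of $D$ replaces each crossing $c$ by a coherent twist region with $p_c\ge0$ crossings of the same sign, where $p_c=0$ means the oriented smoothing. The twisting is \emph{full} if all $p_c\ge1$. We call $D$ \emph{robust} if all of its twistings are good.
\end{defi}

Twistings of robust diagrams are robust, and so are mirror images.

\begin{lemm}\label{special}
Special alternating diagrams are robust. Connected sums of robust diagrams are robust.
\end{lemm}

\begin{proof}
Twistings of special diagrams are special. For a connected special diagram, the sequence $(a_j)$ is log-concave by \cite{HMV}. As it is positive and symmetric, $P$ is trapezoidal. We also have $|s|=n$, so $|s|+1$ is the largest index of $P$. Under connected sum, $P$ is multiplicative and $s$ is additive, so the second claim follows from Lemma~\ref{basic}.
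\end{proof}

\subsection{Alternating 3-braids}\label{braids}

In this subsection, we show that closed alternating 3-braids are good. Put $R=\sigma_1$ and $L=\sigma_2^{-1}$, and let $e\colon B_3\to\Z$ be the exponent sum. By a \emph{word}, we mean a word in $R$ and $L$ without inverses. Its \emph{syllables} are its maximal runs of equal letters, read cyclically. If $W$ contains both letters, then its closure is a connected alternating diagram with $s=e(W)$. We denote the polynomial of this diagram by $P(W)$. Its largest index is $|W|-1$, where $|W|$ is the number of letters.

\begin{theo}\label{3braid}
Let $W$ be a word containing both letters. Then $P(W)$ is trapezoidal and contains $[\,|e(W)|+1]$. If $W$ has at least four syllables, then $P(W)$ contains this term twice.
\end{theo}

After rescaling and conjugation, the reduced Burau representation at $t=-a^2$ is
\[
M(R)=\begin{pmatrix}a&1\\0&a^{-1}\end{pmatrix},\qquad
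M(L)=\begin{pmatrix}a&0\\1&a^{-1}\end{pmatrix}.
\]
Define a class function on $B_3$ by
\[
\Phi(\beta)=\frac{\tr M(\beta)-a^{e(\beta)}-a^{-e(\beta)}}{a^2-1+a^{-2}}.
\]
By Burau's formula \cite[Theorem 3.11]{Bir}, this is the Alexander polynomial of the closure of $\beta$ at $t=-a^2$, up to a unit. If a word $W$ contains both letters, then the extreme terms of the numerator are $a^{\pm|W|}$, and hence $\Phi(W)=P(W)$. For all other words, $\Phi(W)=0$.

The trace of $M(W)$ is, up to a shift, the rank polynomial of a circular fence poset \cite{KO}, and it need not be unimodal. The idea of playing two shorter closed words against each other was suggested by the work of Kantarc{\i} O\u{g}uz and Ravichandran on fences \cite{KOR}. We do not use their results.

Let $\tau=RL^{-1}R=L^{-1}RL^{-1}$ be the half twist. Then
\begin{equation}\label{tau}
M(\tau)=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
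R\tau^{-1}=\tau^{-1}L^{-1},\qquad L\tau^{-1}=\tau^{-1}R^{-1}.
\end{equation}
For a word $V$ with $e=e(V)$, put $E(V)=-\Phi(\tau^{-2}V)$. Since $M(\tau^{-2})=-I$ and $e(\tau^{-2})=-6$,
\begin{equation}\label{E}
E(V)=\Phi(V)+\frac{(a^3+a^{-3})(a^{e-3}+a^{3-e})}{a^2-1+a^{-2}}=\Phi(V)+[e-1]+[5-e].
\end{equation}

\begin{lemm}\label{fulltwist}
Let $V$ be a word with $p\ge1$ letters $R$ and with $e=e(V)\le4$. If $V$ contains $L$, assume that Theorem~\ref{3braid} holds for $V$. Then $E(V)$ is trapezoidal and contains $[5-e]$. If $p\ge3$ and $e\le3$, then it contains this term twice.
\end{lemm}

\begin{proof}
For $e=1,2,3,4$, the sum $[e-1]+[5-e]$ equals $[4]$, $[1]+[3]$, $2[2]$, and $[1]+[3]$, respectively. The polynomial $\Phi(V)$ is zero, or is trapezoidal and contains $[e+1]$. In each case, $E(V)$ is trapezoidal and contains $[5-e]$.

Suppose that $e\le0$. Then $V$ contains $L$, and $E(V)=P(V)-[1-e]+[5-e]$. If $V$ has two syllables, then $P(V)=[p][p-e]$, so
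\[
E(V)=\sum_{j=2}^{p}[2j-1-e]+[5-e],
\]
which is trapezoidal. Otherwise $p\geq 2$, so $P(V)$ contains $[1-e]$ twice and also contains $[3-e]$. Subtracting $[1-e]$ leaves the support unchanged, and adding $[5-e]$ creates no gap.

The last claim is clear for $e=3$. If $e\le2$ and $p\ge3$, then $V$ contains $L$ and
\[
|e|+1\le5-e\le2p-e-1=|V|-1.
\]
So $P(V)$ contains $[5-e]$, and \eqref{E} adds another copy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{3braid}]
We use induction on $|W|$. If $W=R^pL^q$, then $P(W)=[p][q]$ and we are done by \eqref{CG}. So suppose that $W$ has at least four syllables. Exchanging $R$ and $L$ mirrors the link, so we may assume that $e(W)\le0$. After a cyclic permutation,
\[
W=R^kLUL,\qquad k\ge1,
\]
where the word $U$ contains $R$. Put $u=e(U)$. Then $e(W)=k+u-2\le0$, so $u\le1$. Let $m=|e(W)|+1=3-u-k$. By \eqref{CG},
\begin{equation}\label{three}
\text{each of }\quad[k][2-u],\quad[k+1][3-u],\quad[k+2][4-u]\quad\text{ contains }[m].
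\end{equation}

For $j\in\Z$, let $f_j=\Phi(R^jLUL)$. The Cayley--Hamilton theorem gives $f_{j+1}+f_{j-1}=zf_j$, and therefore
\begin{equation}\label{rec}
P(W)=f_k=[k+1]f_0-[k]f_{-1}=[k+2]f_{-1}-[k+1]f_{-2}.
\end{equation}
Since $LR^{-1}L=\tau^{-1}$ and $LR^{-2}L=\tau^{-1}L^{-2}\tau^{-1}=\tau^{-2}R^2$, we have
\[
f_0=P(LUL),\qquad f_{-1}=\Phi(\tau^{-1}U),\qquad f_{-2}=-E(R^2U).
\]
The words $LUL$ and $R^2U$ are shorter than $W$. In particular, $f_0$ is trapezoidal and contains $[3-u]$.

By \eqref{tau}, $L\tau^{-1}R=R\tau^{-1}L=\tau^{-1}$. So, if the first and last letters of $U$ differ, deleting both changes neither $\Phi(\tau^{-1}U)$ nor $e(U)$. Repeat this as long as possible, and call the result $U_0$. There are three cases.

\textbf{Case (i):} $U_0=RU'R$. Since $R\tau^{-1}R=L$, we have $f_{-1}=\Phi(LU')$, where $e(LU')=u-3$. By induction, $f_{-1}$ is zero, or is trapezoidal and contains $[4-u]$. The word $R^2U$ has at least four letters $R$ and exponent sum $u+2\le3$. By Lemma~\ref{fulltwist}, $-f_{-2}$ is trapezoidal and contains $[3-u]$ twice. Now use the second formula in \eqref{rec}. By \eqref{three} and Lemma~\ref{basic}, $P(W)$ is trapezoidal and contains $[m]$ twice.

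\textbf{Case (ii):} $U_0=LU'L$. Since $L\tau^{-1}L=\tau^{-2}R$, we have $-f_{-1}=E(RU')$, where $e(RU')=u+3\le4$. By Lemma~\ref{fulltwist}, $-f_{-1}$ is trapezoidal and contains $[2-u]$. Both summands in the first formula of \eqref{rec} are then trapezoidal and contain $[m]$. So $P(W)$ is trapezoidal and contains $[m]$ twice.

\textbf{Case (iii):} $U_0$ is $R$, the empty word, or $L$. The trace of $M(\tau^{-1}U_0)$ is $1$, $0$, or $-1$, and so $-f_{-1}$ is $[1]$, $[2]$, or $[3]$, respectively. Thus $-f_{-1}=[2-u]$, and we finish as in Case (ii).
\end{proof}

Twistings of closures of words are again closures of words, so we obtain:

\begin{coro}\label{braidrobust}
Closed alternating 3-braid diagrams are robust.
\end{coro}

\subsection{Conway sums}\label{sums}

In this subsection, we show that robustness is preserved by gluing tangles. A Conway circle divides an alternating diagram $D$ into tangles $T_1$ and $T_2$, each with two incoming and two outgoing ends.

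\begin{defi}\label{pieces}
The circle is \emph{antiparallel} if incoming and outgoing ends alternate along it. Then both crossingless matchings $\mu,\nu$ of the four points respect the orientation. The \emph{pieces} are the four diagrams $T_j^\mu$ and $T_j^\nu$, obtained by keeping $T_j$ and replacing the other tangle by $\mu$ or $\nu$.

Otherwise, the circle is \emph{parallel}. Then $D$ is the closure of a vertical product $T_1T_2$ in which all ends point upward. Let $\rho$ be the crossing of two upward strands that is positive if the regions to the left and right of the tangles are white, and negative if they are black. The \emph{pieces} are the closures of $T_1\rho$ and $T_2\rho$.
\end{defi}

The coloring of $D$ extends to each piece, so the pieces are alternating.

\begin{theo}\label{glue}
If all pieces of $D$ along a Conway circle are robust, then $D$ is robust.
\end{theo}

The antiparallel case rests on Conway's formula for a sum of tangles \cite{Con}, of which the length-two formula in \cite{AJK} is an instance. The parallel case needs more work, because the skein expansion has a negative term.

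\begin{proof}
The pieces of a twisting of $D$ are twistings of the pieces of $D$. So it suffices to show that $D$ is good, and we may assume that $D$ is connected.

\textbf{Case (i): the circle is antiparallel.} The skein relation reduces each $T_j$ to a combination of $\mu$ and $\nu$. Gluing equal matchings gives a split link, and gluing different ones gives the unknot. Hence
\[
\nabla_D=\nabla_{T_1^\nu}\nabla_{T_2^\mu}+\nabla_{T_1^\mu}\nabla_{T_2^\nu}.
\]
Choose the names so that $\nu$ is the matching that joins the two white arcs of the Conway circle into one region. If the all-$A$ smoothing of $T_1$ has pattern $\nu$, then a white region joins these arcs inside $T_1$, and so $T_1^\nu$ is disconnected.

Thus, if the first summand is nonzero, the all-$A$ smoothing of $T_1$ consists of $\mu$ and some number $c$ of circles. Then $\alpha(T_1^\nu)=c+1$ and $\alpha(D)=c+\alpha(T_2^\mu)$, so $s(D)=s(T_1^\nu)+s(T_2^\mu)$. The same argument applies to the second summand. Therefore
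\[
P(D)=P(T_1^\nu)P(T_2^\mu)+P(T_1^\mu)P(T_2^\nu).
\]
By Lemma~\ref{basic}, each nonzero summand is trapezoidal and contains $[\,|s(D)|+1]$. Hence $D$ is good.

\textbf{Case (ii): the circle is parallel.} After mirroring, we may assume that $\rho$ is positive. For $k\ge0$, let $D_{j,k}$ be the closure of $T_j\rho^k$. It is a twisting of a piece, so it is good. Put $s_j=s(D_{j,0})$.

An arc across $T_j$ from left to right has algebraic intersection number $\pm2$ with $T_j$, so it cannot lie in a white region. The all-$A$ smoothing of $T_j$ therefore consists of two vertical arcs and some circles. Counting circles gives
\begin{equation}\label{sadd}
s(D_{j,k})=s_j+k,\qquad s(D)=s_1+s_2+1.
\end{equation}

Let $\pi(f)=(f(a)-f(a^{-1}))/(a-a^{-1})$. This operator is linear over symmetric polynomials, its kernel consists of the symmetric polynomials, and $\pi(a^m)=[m]$.

The skein relation reduces a tangle $T$ with upward ends to the form $A(\zeta)+B(\zeta)\rho$, where $\rho^2=\zeta\rho+1$. The closure of $T$ then has Conway polynomial $B$. The substitution $\zeta=iz$, $\rho=ia$ respects the quadratic relation. It therefore assigns to $T$ a Laurent polynomial $\varphi(T)$, multiplicatively in $T$, and $\pi(\varphi(T))=iB(iz)$. With $F_j=i^{-s_j-1}\varphi(T_j)$, equation \eqref{sadd} gives
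\[
P(D_{j,k})=\pi(a^kF_j),\qquad P(D)=\pi(F_1F_2).
\]

Put $Q_j=P(D_{j,0})$ and $U_j=\sum_{m\geq 1}g_m(Q_j)a^m$. Then $\pi(U_j)=Q_j=\pi(F_j)$, so $S_j=F_j-U_j$ is symmetric. We obtain
\begin{align}
P(D_{j,k})&=[k]S_j+\sum_{m\ge1}g_m(Q_j)[m+k],\label{twist}\\
P(D)&=S_1Q_2+S_2Q_1+\pi(U_1U_2).\label{parallel}
\end{align}
For $k\ge1$, the product $[k][m]$ contains $[1]$ exactly when $m=k$. Taking the coefficient of $[1]$ in \eqref{twist} yields
\begin{equation}\label{key}
g_k(S_j)=g_1\bigl(P(D_{j,k})\bigr)\ge0.
\end{equation}
So $S_j\succeq0$, and all three terms of \eqref{parallel} are $\succeq0$.

If $Q_1=0$, then $P(D)=P(D_{1,1})P(D_{2,0})$, and $D$ is good by \eqref{sadd} and Lemma~\ref{basic}. The case $Q_2=0$ is symmetric. So assume that both are nonzero, in which case every $D_{j,k}$ is connected. Consider
\[
X_1=S_1Q_2+\pi(U_1U_2)=\sum_m g_m(S_1)\,[m]Q_2+\sum_m g_m(Q_1)\,\pi(a^mU_2).
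\]
Let $r$ be the largest index of $Q_2$. The polynomials $[m]Q_2$ and $\pi(a^mU_2)$ are trapezoidal, with largest indices $m+r-1$ and $m+r$, respectively. By \eqref{twist} with $k=1$, the largest indices of the nonzero summands of $X_1$ form the interval $\supp P(D_{1,1})+(r-1)$. So $X_1$ is trapezoidal, and similarly so is $X_2=S_2Q_1+\pi(U_1U_2)$. Both supports contain the nonempty set $\supp\pi(U_1U_2)$, and their union is $\supp P(D)$. Hence $P(D)$ is trapezoidal.

It remains to find the term $[\,|s(D)|+1]$. If $s_1,s_2\ge0$, then $\pi(U_1U_2)$ contains $[s_1+s_2+2]=[s(D)+1]$. Otherwise, say $s_1<0$. The good diagram $D_{1,-s_1}$ has $s=0$, so \eqref{key} shows that $S_1$ contains $[-s_1]=[\,|s_1+1|+1]$. By Lemma~\ref{basic}, $S_1Q_2$ contains $[\,|s_1+1+s_2|+1]$, as required.
\end{proof}

We end this subsection with a reduction to 3-connected graphs.

\begin{prop}\label{reduce}
Let $\mathcal G$ be a minor-closed class of planar graphs. Suppose that every full twisting of every alternating diagram whose Tait graph is a simple 3-connected member of $\mathcal G$ is good. Then every connected alternating diagram with Tait graph in $\mathcal G$ is robust.
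\end{prop}

\begin{proof}
We use induction on the number of edges of the Tait graph $G$. If $G$ is separable, then the diagram $D$ is a connected sum of smaller diagrams whose Tait graphs are subgraphs of $G$. If $G$ is non-separable with at most three edges, then $D$ represents an unknot, a Hopf link, or a trefoil, and is special. Lemma~\ref{special} covers both cases.

Suppose that $G$ is non-separable with at least four edges, but is not simple and 3-connected. Then some simple closed curve meets $G$ in exactly two vertices and has at least two edges on each side. This curve is a Conway circle, and its pieces have fewer crossings than $D$. Each side contains a path between the two vertices, so the Tait graphs of the connected pieces are minors of $G$. Theorem~\ref{glue} now applies.

Finally, let $G$ be simple and 3-connected. Full twistings of $D$ are good by assumption. Any other twisting is a twisting of a diagram obtained by smoothing one crossing. That diagram is connected and its Tait graph is a proper minor of $G$, so it is robust by induction.
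\end{proof}

\subsection{Wheels}\label{wheels}

The goal of this subsection is the following result, which places no condition on the orientation.

\begin{theo}\label{wheel}
Every diagram of wheel type is robust.
\end{theo}

By Proposition~\ref{reduce}, we only need to consider full twistings of a diagram whose Tait graph is a wheel. We first determine the possible crossing signs.

Along the boundary of a black region, the orientation of the link reverses exactly at the positive crossings. So each vertex of the Tait graph meets an even number of positive edges. Dually, each face has an even number of negative edges. List the edges of the wheel cyclically, alternating between spokes and rim edges. Any three consecutive edges bound a face or meet at a rim vertex, so two consecutive signs determine all the others. This leaves two patterns:
\begin{enumerate}
\item[(I)] all rim edges are positive and all spokes are negative;
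\item[(II)] the wheel has $3m$ spokes and, starting from a suitable spoke, the signs repeat the sequence $+,+,+,-,-,-$.
\end{enumerate}

The Seifert circles are the boundary components of a regular neighborhood of the spanning subgraph of positive edges. In pattern (I), they are three nested circles, and the diagram is a closed 3-braid. Pattern (II) with $m=1$ is pattern (I) for a different choice of hub. By Corollary~\ref{braidrobust}, it remains to treat pattern (II) with $m\ge2$.

In that case, the positive edges form $m$ triangles at the hub, and the negative edges form $m$ three-edge stars centered on the rim. Each triangle and each star gives a small Seifert circle. There is one further Seifert circle $C$, which runs around the union of the triangles. Number the triangles and stars cyclically by $j\in\Z/2m$, in the direction of $C$, and call them \emph{blocks}. After a full twisting, the small circle of block $j$ is joined to $C$ by three runs of $x_j$, $w_j$, and $y_j$ bands. The runs occur along $C$ in the order
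\begin{equation}\label{order}
\dots,\ w_j,\ x_{j+1},\ y_j,\ w_{j+1},\ x_{j+2},\ y_{j+1},\ \dots
\end{equation}
Consecutive blocks have opposite signs and lie on opposite sides of $C$. Put
\[
k_j=x_j+w_j+y_j,\qquad A=\prod_j[x_j][y_j],\qquad \omega=\Bigl|\sum_j(-1)^jw_j\Bigr|.
\]
For $J\subseteq\Z/2m$, let $H_J$ be the product over all $j$ of
\[
\begin{cases}
[k_j]&\text{if } j-1\notin J,\ j\notin J,\\
[x_j][w_j+y_j]&\text{if } j-1\in J,\ j\notin J,\\
[x_j+w_j][y_j]&\text{if } j-1\notin J,\ j\in J,\\
[x_j][w_j][y_j]&\text{if } j-1\in J,\ j\in J.
\end{cases}
\]

\begin{lemm}\label{formula}
For this twisted diagram $D$, we have $P(D)=\sum_JH_J-(a^\omega+a^{-\omega})A$.
\end{lemm}

\begin{proof}
We use the surface given by Seifert's algorithm. Number the bands of block $j$ along $C$, starting with the run $x_j$. Let $e_{j,h}$, for $1\le h<k_j$, be the curve through bands $h$ and $h+1$, directed from band $h$ to band $h+1$ across the disk bounded by $C$. These curves form a basis of the first homology. Let $V$ be the Seifert form, with $V(e,f)-V(f,e)=e\cdot f$. Then $P(D)=\pm\det(aV+a^{-1}V^T)$.

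Each block is the standard surface of a $(2,\pm k_j)$ torus link. Thus $V(e_{j,h},e_{j,h})=\eta_j$, where the signs $\eta_j=\pm1$ alternate with $j$. Consecutive curves $e,e'$ in block $j$ satisfy
\[
V(e,e')+V(e',e)=-\eta_j,\qquad e\cdot e'=\iota.
\]
The sign $\iota$ does not depend on $j$, since in every block the bands have the same cyclic order on both oriented Seifert circles.

By \eqref{order}, the only curves in different blocks that intersect are $e=e_{j,x_j+w_j}$ and $f=e_{j+1,x_{j+1}}$. We call these the $j$-th \emph{linking pair}. Their intersection number $e\cdot f=\iota'$ is also independent of $j$. The surface is a Murasugi sum along the disk bounded by $C$. So there is a sign $\delta$ such that $V(u,v)=0$ whenever $u$ lies in a block with $\eta=\delta$ and $v$ lies in a block with $\eta=-\delta$. Distinct basis curves that are neither consecutive nor a linking pair have $V=0$ in both orders.

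Multiply the rows of block $j$ in $aV+a^{-1}V^T$ by $\eta_j$. All diagonal entries become $z$. For consecutive curves in block $j$, the forward and backward entries are $-a^{-\iota\eta_j}$ and $-a^{\iota\eta_j}$. For the $j$-th linking pair, they are $-\delta\iota'a^{\pm1}$ and $\delta\iota'a^{\mp1}$, where the sign in the exponent alternates with $j$.

The graph of nonzero off-diagonal entries has exactly one cycle. Hence a permutation that contributes to the determinant either is an involution or runs around this cycle.

A path of $k-1$ curves in one block has determinant $[k]$, and transposing a linking pair contributes the factor $1$. So the involutions that transpose exactly the linking pairs in $J$ contribute $H_J$.

The cycle has length $\sum_jw_j+2m$, and in either direction its linking entries multiply to $1$. Including the sign of the permutation, the two directions contribute $-a^{\omega}$ and $-a^{-\omega}$. The curves off the cycle contribute $A$. The resulting expression has leading coefficient $1$, so it equals $P(D)$.
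\end{proof}

\begin{proof}[Proof of Theorem~\ref{wheel}]
We must show that the diagram $D$ of Lemma~\ref{formula} is good when $m\ge2$. Let $H$ be the sum of the $H_J$ over all proper subsets $J$, and let $\Omega=\prod_j[w_j]$. Since $a^\omega+a^{-\omega}=[\omega+1]-[\omega-1]$,
\begin{equation}\label{split}
P(D)=H+A\bigl(\Omega-[\omega+1]\bigr)+A[\omega-1].
\end{equation}

The largest index of $H_J$ is $n+1-2|J|$, so $H$ is trapezoidal by Lemma~\ref{basic}. Counting white regions gives $|s(D)|=|\sum_j(-1)^j(k_j-1)|$. Hence $H_\varnothing$, and therefore $H$, contains $[\,|s(D)|+1]$. In the same way, $\Omega$ contains $[\omega+1]$, so the middle term of \eqref{split} is $\succeq0$.

Let $H'_j$ be the term $H_J$ in which $J$ omits only $j$. It is obtained from $A\Omega$ by replacing $[w_j][y_j]$ with $[w_j+y_j]$, and $[x_{j+1}][w_{j+1}]$ with $[x_{j+1}+w_{j+1}]$. We claim that
\begin{equation}\label{min}
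\min\supp H\le\min\supp A\Omega.
\end{equation}
By \eqref{CG}, the least index of a product $\prod_h[d_h+1]$ with $d=\sum_h d_h$ is
\[
1+\max\bigl(2\max_hd_h-d,\ d\bmod2\bigr).
\]
Write $A\Omega$ in this form. The terms $H'_1$ and $H'_3$ modify disjoint sets of four factors. For one of them, the four corresponding numbers $d_h$ add up to at most $d/2$. In that term, the total becomes $d+2$ and each merged factor has degree at most $d/2+1$. So its least index is at most that of $A\Omega$, which proves \eqref{min}.

Suppose that $\omega\ge1$. Then all terms of \eqref{split} are $\succeq0$. By \eqref{CG}, every index of $A[\omega-1]$ is at least $\min\supp A[\omega+1]-2$, and hence at least $\min\supp H-2$. So $\supp P(D)$ is $\supp H$, possibly extended by one index at the bottom. Thus $D$ is good.

Suppose that $\omega=0$, so the last term of \eqref{split} is $-A$. By Lemma~\ref{basic}, the product $\prod_{j\ne1,2}[w_j]$ contains $[\,|w_1-w_2|+1]$. With $w=\max(w_1,w_2)$, equation \eqref{CG} gives
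\[
[w_1+y_1]\,[x_2+w_2]\,[\,|w_1-w_2|+1]\succeq[y_1+w]\,[x_2+w]\succeq[y_1][x_2].
\]
Hence $H'_1\succeq A$, and similarly $H'_3\succeq A$. It follows that $H-A\succeq0$ has the same support as $H$. By \eqref{min}, so does $P(D)$. Thus $D$ is good.
\end{proof}

\section{The Hirasawa--Murasugi conjecture}\label{HMsection}

\subsection{The signature bound}

If a connected diagram $D$ is good, then it satisfies Conjecture~\ref{fox}, and
\[
\stl(D)=\min\supp P(D)\le|\sigma(D)|+1.
\]
So it also satisfies Conjecture~\ref{hm}. This lets us complete the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
Disconnected diagrams are robust by definition. Special diagrams and diagrams of wheel type are robust by Lemma~\ref{special} and Theorem~\ref{wheel}. Robustness passes from summands and pieces to the whole diagram by Lemma~\ref{special} and Theorem~\ref{glue}. This proves the general statement.

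For (1), recall that a Seifert circle has length $l$ if the crossings on it form $l$ runs on one side alternating with $l$ runs on the other. It has length zero if all its crossings lie on one side. Suppose that every Seifert circle has length at most two. If all lengths are zero, then $D$ is special. Otherwise, choose a circle $C$ of length $l\in\{1,2\}$, and draw a curve that follows $C$ on the side opposite to the current run. This curve meets $D$ in $2l$ points. It exhibits a connected sum if $l=1$, and it is an antiparallel Conway circle if $l=2$. The summands or pieces have fewer crossings. Their Seifert circles are those on one side of $C$, with unchanged lengths, together with one or two circles of length zero. So (1) follows by induction.

In (3), the Tait graph is series-parallel, or arises from a wheel by replacing edges with series-parallel networks. Such diagrams are of wheel type.

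The first claim of (2) is Theorem~\ref{3braid}. Links of braid index at most two are closures of 2-braids, whose standard diagrams are special. By Stoimenow \cite{Sto03}, an alternating link of braid index three is the closure of an alternating 3-braid, a connected sum of two $(2,k)$ torus links, or a pretzel link $P(1,p,q,r)$ with $p,q,r\ge1$. The last two families fall under (3).
\end{proof}

\subsection{Smoothings and the remaining cases}

The proof of Theorem~\ref{glue} also compares a diagram with its smoothings.

\begin{coro}
Let $D$ be as in Theorem~\ref{main}, and let $D_0$ be the oriented smoothing of one crossing. Then $g_{m+1}(P(D))\ge g_m(P(D_0))$ for all $m\ge1$. If $D_0$ is connected, then $\stl(D)\le\stl(D_0)+1$.
\end{coro}

\begin{proof}
After mirroring, write $D$ as the closure of $T_1\rho$, where $\rho$ is the chosen crossing and is positive. Since $D$ is robust, \eqref{key} gives $S_1\succeq0$. Now apply \eqref{twist} with $k=1$.
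\end{proof}

Finally, Proposition~\ref{reduce}, applied to the class of all planar graphs, identifies what is left to prove.

\begin{coro}
Conjectures~\ref{fox} and~\ref{hm} hold for all non-split alternating links if and only if they hold for all full twistings of non-special alternating diagrams whose Tait graphs are simple, 3-connected, and not wheels.
\end{coro}

\begin{proof}
For a connected diagram, $s$ and $n$ have the same parity and $|s|\le n$. So the two conjectures together are equivalent to the diagram being good. The claim now follows from Proposition~\ref{reduce}, Lemma~\ref{special}, and Theorem~\ref{wheel}.
\end{proof}

\end{document}
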